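\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\iy}{\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The Hankel Operators in the Toeplitz Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The C*-algebra generated by all Toeplitz operators on the Hardy space
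contains every positive Hankel operator, but not every Hankel operator.
The problem of deciding which ones it contains goes back to work of
Power and of Barr\'{\i}a and Halmos.

We solve this problem for arbitrary bounded symbols. The distance from a
Hankel operator to the Toeplitz algebra equals the distance from its
symbol to the algebra generated by $H^\iy$ and the characteristic
function of the upper semicircle. In particular, the Hankel operators in
the Toeplitz algebra form exactly the closed linear span of the positive
ones. We also prove that an element of the C*-algebra generated by all
Toeplitz and Hankel operators lies in the Toeplitz algebra if and only
if it commutes modulo compact operators with the Toeplitz operators with
quasicontinuous symbols. Here, too, there is an exact distance formula.
\end{abstract}

\section{Introduction}

We denote by $\D$ the open unit disc and by $\T$ the unit circle,
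equipped with normalized Lebesgue measure $|\cdot|$. The spaces $L^2$,
$L^\iy$, $C$ and the Hardy spaces $H^2$, $H^\iy$ are taken over $\T$.
The Fourier coefficients of a function $a$ are written $a_n$, and we put
$\tilde a(t)=a(\bar t)$. The function $a$ is called even if $\tilde a=a$
and odd if $\tilde a=-a$.

Let $M(a)$ be multiplication by $a\in L^\iy$ on $L^2$, let $P$ be the
orthogonal projection onto $H^2$, let $Q=I-P$, and let $J$ be the flip,
$(Jx)(t)=\bar t\,x(\bar t)$. The Toeplitz and the Hankel operator with
symbol $a$ act on $H^2$ and are given by
\[
T(a)=PM(a)P,\qquad \Gamma(a)=PJM(a)P.
\]
The matrix of $\Gamma(a)$ is $(a_{-j-k-1})_{j,k\ge0}$. We write $\cK$
for the compact operators on $H^2$ and $\|\cdot\|_e$ for the essential
norm. By the theorems of Nehari, Hartman and Adamyan--Arov--Krein
\cite[Ch.~1]{Pe}, every bounded Hankel matrix is of this form, and
\begin{equation}\label{f.nehari}
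\|\Gamma(a)\|=\dist(a,H^\iy),\qquad
\|\Gamma(a)\|_e=\dist(a,H^\iy+C).
\end{equation}
The algebra $QC$ of quasicontinuous functions consists of all
$q\in L^\iy$ for which $\Gamma(q)$ and $\Gamma(\bar q)$ are compact.

The \emph{Toeplitz algebra} $\cT$ is the C*-algebra generated by all
$T(a)$, $a\in L^\iy$. It contains $\cK$. The \emph{Hankel algebra}
$\cT^+$ is the C*-algebra generated by all $T(a)$ and all $\Gamma(a)$.
We are concerned with the problem of which Hankel operators, and more
generally which elements of $\cT^+$, belong to $\cT$.

A sufficient condition has long been known: $\cT$ contains the closed
linear span of the positive Hankel operators (see \cite{Po77,BH} and
also \cite{BeS}). In the other direction, Power \cite{Po77} showed that
certain Hankel operators with discontinuous symbols are not in $\cT$.
Every element of $\cT$ commutes with the shift modulo $\cK$, and
Barr\'{\i}a and Halmos \cite[Question~16]{BH} asked whether any other
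element of $\cT^+$ does. Hankel operators of this kind were found by
Chen and Chen \cite{CC}, by Barr\'{\i}a \cite{Ba}, and by Chen, Guo,
Izuchi and Zheng \cite{CGIZ}. Thus the shift does not detect membership
in $\cT$.

A stronger necessary condition is commutation modulo $\cK$ with all
$T(q)$, $q\in QC$. By Davidson's theorem \cite{Da} there is no stronger
test of this type, and Xia \cite{Xia} proved that for general bounded
operators it is still not sufficient. The compactness of the commutator
of one Hankel and one Toeplitz operator was characterized by Guo and
Zheng \cite{GZ}. For piecewise continuous and piecewise quasicontinuous
symbols, the algebras generated by Toeplitz and Hankel operators are
described in \cite{Po79,Si}. Recently Sang \cite{Sang} solved the
membership problem for a different class, the Rhaly operators. For
Hankel operators with arbitrary bounded symbols, however, no condition
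that is both necessary and sufficient seems to have been known.

In this paper we give such conditions. Let $\chi$ be the characteristic
function of the upper semicircle, and let
\[
\cB=\operatorname{clos}\,(H^\iy+\chi H^\iy)
\]
be the closed algebra generated by $H^\iy$ and $\chi$. Algebras
generated by $H^\iy$ and functions with jumps were studied by Sarason
\cite{Sa72}. We prove in Theorem~\ref{t.main} that
\[
\dist(\Gamma(f),\cT)=\dist(f,\cB),\qquad f\in L^\iy,
\]
and we deduce that the sufficient condition above is necessary. In
Theorem~\ref{t.qc} we prove that
\[
\dist(A,\cT)=\frac12\max\big\{\|T(q)A-AT(q)\|_e:\ q\in QC,\
\|q\|_\iy\le1\big\},\qquad A\in\cT^+ .
\]
So the $QC$ condition is sufficient throughout the Hankel algebra. We
also determine the Hankel operators in the algebra generated by $\cT$
and any given family of Hankel operators (Theorem~\ref{t.family}), and
we give a test in terms of reproducing kernels
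(Theorem~\ref{t.kernel}).

We shall constantly use the following standard identities, which come
from $JPJ=Q$ and $JM(a)J=M(\tilde a)$ (see, e.g., \cite{Eh}, where
$\Gamma(a)$ is written $H(\tilde a)$):
\begin{align}
T(ab)&=T(a)T(b)+\Gamma(\tilde a)\Gamma(b),\label{f.T}\\
\Gamma(ab)&=\Gamma(a)T(b)+T(\tilde a)\Gamma(b),\label{f.H}\\
\Gamma(\bar a)^*&=\Gamma(\tilde a).\label{f.adj}
\end{align}
For $h\in H^\iy$ we have $\Gamma(h)=0$, and therefore
\begin{equation}\label{f.mod}
\Gamma(ah)=\Gamma(a)T(h)=T(\tilde h)\Gamma(a).
\end{equation}

The known sufficient condition is immediate from (\ref{f.T}). A product
of two Hankel operators lies in $\cT$, so a positive Hankel operator,
being the square root of its square, lies in $\cT$ as well. This
argument says nothing about Hankel operators that might be approximated
by sums of Toeplitz products in some other way. To exclude these we need
lower bounds that hold against products of arbitrary length.

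\section{First results about the Hankel algebra}\label{s2}

By a \emph{word} we mean a finite product of Toeplitz and Hankel
operators. It is called even or odd according to the number of its
Hankel factors. Let $\cH$ be the closed linear span of the odd words.
An operator may well be both even and odd, and in this section we
determine the extent of this overlap.

\begin{lemma}\label{l.even}
Every even word belongs to $\cT$. Consequently, $\cT+\cH$ is dense in
$\cT^+$, and
\[
\cT\cH\subset\cH,\qquad \cH\cT\subset\cH,\qquad \cH\cH\subset\cT,
\qquad \cH^*=\cH .
\]
\end{lemma}
\begin{proof}
By (\ref{f.H}), $\Gamma(a)T(b)=\Gamma(ab)-T(\tilde a)\Gamma(b)$.
Induction shows that $\Gamma(a)T(b_1)\cdots T(b_m)$ is a finite sum of
terms $Y\Gamma(c)$ with $Y\in\cT$. Hence
$\Gamma(a)T(b_1)\cdots T(b_m)\Gamma(b)\in\cT$ by (\ref{f.T}). An even
word is a product of such expressions and of Toeplitz operators. The
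remaining assertions follow by counting Hankel factors and using
(\ref{f.adj}).
\end{proof}

A special role is played by the operator $G=-i\Gamma(\chi)$, a variant
of the Hilbert matrix.

\begin{lemma}\label{l.G}
For $h\in H^\iy$, the matrix of $\Gamma(\chi h)=iGT(h)$ is
\begin{equation}\label{f.mom}
\Big(\frac{i}{2\pi}\int_{-1}^1x^{j+k}h(x)\,dx\Big)_{j,k\ge0}.
\end{equation}
In particular, $G\ge0$ and $G\in\cT\cap\cH$.
\end{lemma}
\begin{proof}
For $n\ge0$, the coefficient $(\chi h)_{-n-1}$ is
$\frac1{2\pi i}\int t^nh(t)\,dt$, taken along the upper semicircle from
$1$ to $-1$. The path can be moved to the real segment: apply Cauchy's
theorem to $h(rt)$ and let $r\to1$. This proves (\ref{f.mom}). For $h=1$
we see that $G$ is the moment matrix of a positive measure. Thus $G\ge0$
and $G=(G^2)^{1/2}\in\cT$.
\end{proof}

Let $\cJ$ be the closed two-sided ideal of $\cT^+$ generated by $G$.
Since $G$ may be counted as even or as odd, Lemma~\ref{l.even} shows
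that $UGW\in\cT\cap\cH$ for all words $U,W$. Moreover, $\cK G\cK$
contains all operators of rank one. Hence
\begin{equation}\label{f.incl}
\cK\subset\cJ\subset\cT\cap\cH .
\end{equation}
We write $A^\circ$ for the coset of $A\in\cT^+$ in $\cT^+/\cJ$.

The next lemma is classical for the ideal $\cK$ (compare
\cite{Po79,Ho}). We need it for $\cJ$ as well.

\begin{lemma}\label{l.comm}
Let $\cI$ be a closed two-sided ideal of $\cT^+$, and suppose that
$\Gamma(c),\Gamma(\bar c)\in\cI$. Then
\[
T(c)Y-YT(c)\in\cI,\qquad T(c)X-XT(\tilde c)\in\cI
\]
for all $Y\in\cT$ and $X\in\cH$.
\end{lemma}
\begin{proof}
By (\ref{f.adj}) the assumption means that
$\Gamma(c),\Gamma(\tilde c)\in\cI$, so it is symmetric in $c$ and
$\tilde c$. Applying (\ref{f.T}) and (\ref{f.H}) to $ac=ca$, we get
\begin{align*}
T(c)T(a)-T(a)T(c)&=\Gamma(\tilde a)\Gamma(c)-\Gamma(\tilde c)\Gamma(a),\\
T(\tilde c)\Gamma(a)-\Gamma(a)T(c)&=T(\tilde a)\Gamma(c)-\Gamma(c)T(a).
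\end{align*}
The right-hand sides lie in $\cI$, and the same holds with $c$ and
$\tilde c$ interchanged. So $T(c)$ can be moved through a word modulo
$\cI$, the symbol being reflected at each Hankel factor. Now pass to
linear combinations and limits.
\end{proof}

\begin{theorem}\label{t.split}
We have $\cT^+=\cT+\cH$ and $\cT\cap\cH=\cJ$. If $Y\in\cT$ and
$X\in\cH$, then
\begin{equation}\label{f.split}
\dist(Y+X,\cT)=\dist(X,\cJ).
\end{equation}
\end{theorem}
\begin{proof}
The function $\sigma=2\chi-1$ is real and odd, and
$\Gamma(\sigma)=2iG\in\cJ$. By (\ref{f.T}), $I-T(\sigma)^2=4G^2$. Hence
$s=T(\sigma)^\circ$ is a selfadjoint unitary element of $\cT^+/\cJ$.
Lemma~\ref{l.comm} gives
\begin{equation}\label{f.grad}
sY^\circ s=Y^\circ\quad(Y\in\cT),\qquad
sX^\circ s=-X^\circ\quad(X\in\cH).
\end{equation}
The subspaces $\cT/\cJ$ and $\cH/\cJ$ are closed, and their sum is
dense. By (\ref{f.grad}) and continuity, the two contractions
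$x\mapsto\frac12(x\pm sxs)$ are complementary projections of
$\cT^+/\cJ$ onto these subspaces. This proves the first two assertions.
It also shows that $\|X-Y'\|\ge\|X^\circ\|$ for all $Y'\in\cT$, which is
the inequality $\ge$ in (\ref{f.split}). The reverse inequality holds
because $\cJ\subset\cT$.
\end{proof}

The usual elimination of the flip treats $T(a)+\Gamma(b)$ together with
$T(a)-\Gamma(b)$, although the two may have different Fredholm
properties (see \cite[Sect.~1]{Eh}). The ideal $\cJ$ is the smallest one
modulo which this change of sign is a symmetry of the whole algebra.

\begin{corollary}
Let $\cI$ be a closed two-sided ideal of $\cT^+$. The algebra
$\cT^+/\cI$ has a $*$-automorphism sending $T(a)+\Gamma(b)+\cI$ to
$T(a)-\Gamma(b)+\cI$ for all $a,b\in L^\iy$ if and only if
$\cJ\subset\cI$.
\end{corollary}
\begin{proof}
If $\cJ\subset\cI$, use (\ref{f.grad}). Conversely, such an automorphism
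sends the positive element $G+\cI$ to its negative, so $G\in\cI$.
\end{proof}

\section{Some results about inner functions and Douglas algebras}
\label{s3}

In view of (\ref{f.split}), we have to compute the distance from a
Hankel operator to $\cJ$. We shall test operators on the subspaces
$\theta^kH^2$ with $\theta$ inner. The use of such subspaces for
measuring distances to Douglas algebras is familiar from Nikolski's
ideals (see \cite{Ka}). Here we must allow for arbitrary products of
Toeplitz operators acting on the test vector first, and we do this by
averaging over $k$.

\subsection{An estimate for products of Toeplitz operators}

Fix an inner function $\theta$, and put
\[
V=T(\theta),\qquad E=I-VV^*.
\]
Then $V$ is an isometry and $E$ is the orthogonal projection onto
$K_\theta=H^2\ominus\theta H^2$. The spaces $\theta^kK_\theta$,
$k\in\mathbb Z$, are mutually orthogonal in $L^2$. For an operator $Y$
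on $H^2$ we define
\[
C_n(Y):H^2\to(H^2)^n,\qquad x\mapsto(EYV^kx)_{k=0}^{n-1}.
\]
The trivial bound for its norm is $\sqrt n\,\|Y\|$. For products of
Toeplitz operators, $\sqrt n$ can be replaced by a power of $\log n$.
The first step uses the dyadic decomposition of a triangle, as in
\cite{KP}.

\begin{lemma}\label{l.tri}
Let $n=2^r$ and $y_j=EYV^jE$. Let $L$ be the $n\times n$ operator matrix
with entries $L_{kl}=y_{k-l}$ for $0\le l\le k<n$ and $L_{kl}=0$ for
$l>k$. Then $\|L\|\le(r+1)\|C_n(Y)\|$.
\end{lemma}
\begin{proof}
The map $R:(x_l)_{l=0}^{n-1}\mapsto\sum_lV^lEx_l$ is a contraction, and
$C_n(Y)R$ is the matrix $(y_{k+l})_{k,l=0}^{n-1}$. So every submatrix of
the latter has norm at most $\|C_n(Y)\|$. In particular, the diagonal
part of $L$ has norm $\|y_0\|\le\|C_n(Y)\|$.

Given $l<k$, consider the smallest dyadic interval $[c-2^\nu,c+2^\nu)$
containing both. Here $0\le\nu<r$ and $l<c\le k$. In this way the
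strictly lower part of $L$ is divided into square blocks, with rows
$c\le k<c+2^\nu$ and columns $c-2^\nu\le l<c$. After the substitution
$k=c+k'$, $l=c-l'$, such a block becomes $(y_{k'+l'})$ with
$0\le k'<2^\nu$ and $1\le l'\le2^\nu$. Its norm is therefore at most
$\|C_n(Y)\|$. Blocks with the same $\nu$ occupy disjoint rows and
disjoint columns, so their sum obeys the same bound. It remains to add
up the $r$ values of $\nu$.
\end{proof}

\begin{proposition}\label{p.avg}
If $Y=T(a_1)\cdots T(a_m)$ and $n=2^r$, then
\[
\|C_n(Y)\|\le(r+2)^m\,\|a_1\|_\iy\cdots\|a_m\|_\iy .
\]
\end{proposition}
\begin{proof}
The norm of $ET(a)V^kx$ equals the norm of the orthogonal projection of
$ax$ onto $\bar\theta^kK_\theta$. By Bessel's inequality,
\begin{equation}\label{f.bessel}
\|C_n(T(a))\|\le\|a\|_\iy .
\end{equation}
This settles the case $m=1$. Next, we have
$I=V^kV^{*k}+\sum_{j<k}V^jEV^{*j}$, and
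$V^{*j}T(a)V^k=T(a)V^{k-j}$ for $j\le k$. Hence
\[
T(a)V^k=V^kT(a)+\sum_{l=1}^kV^{k-l}ET(a)V^l .
\]
Multiplication by $EY$ from the left gives
\[
EYT(a)V^k=EYV^kT(a)+\sum_{l=1}^ky_{k-l}\,ET(a)V^l .
\]
In other words, $C_n(YT(a))=C_n(Y)T(a)+L'C_n(T(a))$, where $L'$ is the
matrix $L$ of Lemma~\ref{l.tri} with the column $l=0$ replaced by zeros.
By that lemma and (\ref{f.bessel}),
\[
\|C_n(YT(a))\|\le(r+2)\,\|a\|_\iy\,\|C_n(Y)\|,
\]
and the assertion follows by induction on $m$.
\end{proof}

\subsection{A distance formula for Douglas algebras}

A Douglas algebra is a closed algebra $\cD$ with
$H^\iy\subset\cD\subset L^\iy$. The Chang--Marshall theorem
\cite{Ch,Ma} says that the functions $\bar\theta h$, where $h\in H^\iy$,
$\theta$ is inner and $\bar\theta\in\cD$, are dense in $\cD$. We put
\[
\cH_\cD=\text{closed linear span of }
\{\,Z\,\Gamma(g)\,Y:\ Y,Z\in\cT,\ g\in\cD\,\}.
\]
The two formulas in (\ref{f.nehari}) are the cases $\cD=H^\iy$ and
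$\cD=H^\iy+C$ of the following result.

\begin{theorem}\label{t.douglas}
For every Douglas algebra $\cD$ and every $f\in L^\iy$,
\[
\dist(\Gamma(f),\cH_\cD)=\dist(f,\cD).
\]
\end{theorem}
\begin{proof}
The inequality $\le$ is clear. Put $d=\dist(f,\cD)$. By the
Chang--Marshall theorem it is enough to show that
$\|\Gamma(f)-X\|\ge d$ for finite sums
\[
X=\sum_jZ_j\,\Gamma(\bar\theta_jh_j)\,Y_j ,
\]
where $Z_j\in\cT$, each $Y_j$ is a product of at most $m$ Toeplitz
operators, $h_j\in H^\iy$, and $\theta_j$ is inner with
$\bar\theta_j\in\cD$. Passing to the product of the $\theta_j$ and
changing the $h_j$, we may assume that all $\theta_j$ are equal to one
function $\theta$. Let $V$ and $E$ be as above.

By (\ref{f.mod}), $\Gamma(\bar\theta h_j)V=0$, that is,
$\Gamma(\bar\theta h_j)=\Gamma(\bar\theta h_j)E$. Proposition
\ref{p.avg} therefore provides a constant $c$ such that, for all $n=2^r$
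and all unit vectors $x\in H^2$,
\begin{equation}\label{f.small}
\Big(\sum_{k=0}^{n-1}\|XV^kx\|^2\Big)^{1/2}\le c\,(r+2)^m .
\end{equation}
On the other hand, since $\bar\theta^nH^\iy\subset\cD$,
\[
\|\Gamma(f)V^n\|=\|\Gamma(f\theta^n)\|=\dist(f,\bar\theta^nH^\iy)\ge d .
\]
Choose a unit vector $x$ with $\|\Gamma(f)V^nx\|\ge d-1/n$. By
(\ref{f.mod}), $\Gamma(f)V^n=T(\tilde\theta)^{n-k}\Gamma(f)V^k$, and so
$\|\Gamma(f)V^kx\|\ge d-1/n$ for every $k<n$. By (\ref{f.small}) there
is a $k<n$ with $\|XV^kx\|\le c\,(r+2)^m2^{-r/2}$. As $V^kx$ is a unit
vector, we obtain
\[
\|\Gamma(f)-X\|\ge d-2^{-r}-c\,(r+2)^m2^{-r/2}.
\]
Now let $r\to\iy$.
\end{proof}

\section{Hankel operators in the Toeplitz algebra}\label{s4}

The results of the two preceding sections are linked by the following
observation.

\begin{lemma}\label{l.J}
We have $\cJ=\cH_\cB$.
\end{lemma}
\begin{proof}
For $h_1,h_2\in H^\iy$ we have $\Gamma(h_1+\chi h_2)=iGT(h_2)$. Hence
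$\cH_\cB$ is the closed two-sided ideal of $\cT$ generated by $G$, and
$\cH_\cB\subset\cJ$. This ideal contains $G^{1/3}$. For $U,W\in\cT^+$,
write
\[
UGW=(UG^{1/3})\,G^{1/3}\,(G^{1/3}W).
\]
The outer factors lie in $\cJ$, hence in $\cT$ by (\ref{f.incl}). Thus
$UGW\in\cH_\cB$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{t.main}
For every $f\in L^\iy$,
\begin{equation}\label{f.main}
\dist(\Gamma(f),\cT)=\dist(\Gamma(f),\cJ)=\dist(f,\cB).
\end{equation}
Moreover, the following statements are equivalent:
\begin{itemize}
\item[(i)] $\Gamma(f)\in\cT$;
\item[(ii)] $f\in\cB$;
\item[(iii)] $\Gamma(f)$ is a norm limit of matrices
$\big(\int_{-1}^1x^{j+k}b(x)\,dx\big)_{j,k\ge0}$ with
$b\in L^\iy(-1,1)$;
\item[(iv)] $\Gamma(f)$ lies in the closed linear span of the positive
Hankel operators.
\end{itemize}
\end{theorem}
\begin{proof}
Formula (\ref{f.main}) follows from Theorem~\ref{t.split},
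Lemma~\ref{l.J} and Theorem~\ref{t.douglas}. It shows that (i) implies
(ii), and (ii) implies (iii) by Lemma~\ref{l.G}. The matrices in (iii)
are bounded by Hilbert's inequality, and they are positive if $b\ge0$.
Since every $b$ is a linear combination of four nonnegative bounded
functions, (iii) implies (iv). That (iv) implies (i) was recalled in the
introduction.
\end{proof}

The same method applies to larger algebras. For a set $F\subset L^\iy$,
let $\cT[F]$ be the closed algebra generated by $\cT$ and the operators
$\Gamma(g)$, $g\in F$, and let $\cB[F]$ be the closed algebra generated
by $\cB$ and $F$.

\begin{theorem}\label{t.family}
For every $F\subset L^\iy$ and every $f\in L^\iy$,
\[
\dist(\Gamma(f),\cT[F])=\dist(f,\cB[F]).
\]
In particular, different Douglas algebras $\cD$ containing $\chi$ give
different algebras $\cT[\cD]$ between $\cT$ and $\cT^+$.
\end{theorem}
\begin{proof}
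Put $\cD=\cB[F]$. By (\ref{f.H}), the functions $g$ with
$\Gamma(g)\in\cT[F]$ form a closed algebra. It contains $\cB$ and $F$,
hence $\cD$. This gives the inequality $\le$.

By Lemma~\ref{l.even}, $\cT+\cH_\cD$ is an algebra, so its closure
contains $\cT[F]$. For $Y\in\cT$ and $X\in\cH_\cD$, formula
(\ref{f.split}) and the inclusion $\cJ=\cH_\cB\subset\cH_\cD$ yield
\[
\|\Gamma(f)-X-Y\|\ge\dist(\Gamma(f)-X,\cJ)\ge\dist(\Gamma(f),\cH_\cD).
\]
It remains to apply Theorem~\ref{t.douglas}.
\end{proof}

We note two consequences of Theorem~\ref{t.main}. The first expresses
it in terms of matrix entries.

\begin{corollary}
The set of Hankel operators in $\cT$ is the norm closure of the set of
matrices $(\gamma_{j+k})_{j,k\ge0}$ with
\[
\gamma_n=\frac{g_+(\log(n+1))+(-1)^n\,g_-(\log(n+1))}{n+1},
\]
where $g_+$ and $g_-$ are bounded uniformly continuous functions on
$\R$.
\end{corollary}
\begin{proof}
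By Hilbert's inequality, such a matrix has norm at most
$\pi(\|g_+\|_\iy+\|g_-\|_\iy)$. Put $\psi(y)=\exp(y-e^y)$. The
substitution $x=\exp(-e^{-y})$ gives
\[
\int_0^1x^nb(x)\,dx=\frac{(\psi*\beta)(\log(n+1))}{n+1},\qquad
\beta(y)=b(\exp(-e^{-y})).
\]
The interval $(-1,0)$ contributes a similar term with the factor
$(-1)^n$. Thus the matrices in Theorem~\ref{t.main}(iii) are those with
$g_\pm\in\psi*L^\iy(\R)$. The Fourier transform of $\psi$ at $\xi$ is
the value of Euler's gamma function at $1-i\xi$, so it has no zeros. By
Wiener's Tauberian theorem, $\psi*L^1(\R)$ is dense in $L^1(\R)$.
Approximating an approximate identity by elements of $\psi*L^1(\R)$, we
see that $\psi*L^\iy(\R)$ is a dense subspace of the bounded uniformly
continuous functions.
\end{proof}

\begin{corollary}
Suppose that $\Gamma(f)$ is selfadjoint and that $d=\dist(f,\cB)>0$.
Then both $d$ and $-d$ lie in the essential spectrum of $\Gamma(f)$.
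\end{corollary}
\begin{proof}
The element $\Gamma(f)^\circ$ is selfadjoint, has norm $d$, and is
unitarily equivalent to its negative by (\ref{f.grad}). So its spectrum
contains $\pm d$. Now use $\cK\subset\cJ$.
\end{proof}

\section{General elements of the Hankel algebra}\label{s5}

By (\ref{f.grad}), commutation with $T(\sigma)$ modulo $\cJ$
characterizes $\cT$ inside $\cT^+$. In this section we replace $\cJ$ by
$\cK$. The price is that $\sigma$ has to be replaced by an odd
quasicontinuous function which depends on the operator.

For $z\in\D$, let $k_z(t)=(1-|z|^2)^{1/2}/(1-\bar zt)$, and let $\mu_z$
be the harmonic measure at $z$, whose density is $|k_z|^2$. For
$u\in L^2$ we write $u(z)=\int u\,d\mu_z$ and define $\osc_z(u)\ge0$ by
\[
\osc_z(u)^2=\int|u-u(z)|^2\,d\mu_z
=\frac12\iint|u(t)-u(t')|^2\,d\mu_z(t)\,d\mu_z(t').
\]
Then $\|u\|_*=\sup_z\osc_z(u)$ is the Garsia norm of $BMO$. We use three
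standard facts.
\begin{itemize}
\item[(a)] A function $q\in L^\iy$ lies in $QC$ if and only if
$\osc_z(q)\to0$ as $|z|\to1$. This is Sarason's theorem
$QC=VMO\cap L^\iy$ (see \cite{Sa75} and \cite[Ch.~VI, IX]{Ga}).
\item[(b)] If $|u(t)-u(t')|\le\sum_j|u_j(t)-u_j(t')|$ almost everywhere,
then $\osc_z(u)\le\sum_j\osc_z(u_j)$. This is Minkowski's inequality.
\item[(c)] If $\Phi$ is analytic in $\D$ and $|\Im\Phi|\le\pi/2$, then
$\|\Re\Phi\|_*\le\pi/2$. Indeed, $\Phi\in H^2$, and
$\int(\Phi-\Phi(z))^2d\mu_z=0$ gives
$\osc_z(\Re\Phi)=\osc_z(\Im\Phi)$.
\end{itemize}
The function
\[
w(z)=\log\frac{1-z}{1+z}
\]
maps $\D$ conformally onto the strip $|\Im w|<\pi/2$, and it maps
$(-1,1)$ onto $\R$. Its boundary values are
\begin{equation}\label{f.w}
w=\omega-\frac{i\pi}2\,\sigma,\qquad
\omega(e^{i\vartheta})=\log|\tan(\vartheta/2)| .
\end{equation}
Note that $\omega$ is even and that $\|\omega\|_*\le\pi/2$ by (c).
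Finally, we put $\kappa(y)=\min\{1,\max\{0,y\}\}$. Our functions will be
built from truncated logarithms, a well known device (compare
\cite{Wo}).

\begin{lemma}\label{l.cover}
Let $0<\eps\le1$. There are even functions $e_1,\dots,e_m\in\cB$,
continuous on $\T\setminus\{\pm1\}$, such that $0\le e_j\le1$ and
\[
\prod_{j=1}^m(1-e_j)=0,\qquad \|\chi e_j\|_*\le2\eps,\qquad
|\{\chi e_j>0\}|\le4\eps^2 .
\]
\end{lemma}
\begin{proof}
The function $\varphi(y)=\kappa(-\eps\log|1-e^{iy}|-1)$ is continuous
and $2\pi$-periodic, and it equals $1$ near $y=0$. Choose
$\alpha_1,\dots,\alpha_m\in\R$ so that
$\prod_j(1-\varphi(y-\alpha_j))=0$ for all $y$, and put
$e_j=\varphi(\omega-\alpha_j)$.

For $k\in\mathbb Z$ we have $e^{ikw}\in H^\iy$, and
$e^{ik\omega}=e^{ikw}e^{-k\pi\sigma/2}\in\cB$ by (\ref{f.w}). Since
$\varphi$ is a uniform limit of trigonometric polynomials, it follows
that $e_j\in\cB$.

For the two estimates, consider
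\[
h=1-\exp\big(i(w-\alpha_j)-\pi/2\big),\qquad u=-\log|h| .
\]
We have $\Re h>0$ in $\D$, so $\|u\|_*\le\pi/2$ by (c). On the upper
semicircle, $h=1-e^{i(\omega-\alpha_j)}$. On the lower semicircle,
$|h|\ge1-e^{-\pi}$, and hence $u<1$. Consequently,
\[
\chi e_j=\kappa(\eps u-1)
\]
almost everywhere on $\T$, and (b) gives $\|\chi e_j\|_*\le2\eps$. From
$|h(0)-1|=e^{-\pi/2}$ we get $|u(0)|<1$, so that
$\|u\|_2^2\le1+\pi^2/4<4$. By Chebyshev's inequality, the set
$\{\chi e_j>0\}=\{u>1/\eps\}$ has measure at most $4\eps^2$.
\end{proof}

In the next two proofs, $M(a)X$ is regarded as an operator from $H^2$ to
$L^2$.

\begin{lemma}\label{l.bump}
Let $X\in\cH$, $d=\dist(X,\cJ)$ and $0<\eps\le1$. There is a function
$p\in C$ such that $0\le p\le\chi$ and
\[
\|p\|_*\le4\eps,\qquad |\{p>0\}|\le4\eps^2,\qquad
\|M(p+\tilde p)X\|\ge d-\eps .
\]
\end{lemma}
\begin{proof}
We may assume that $d>0$. By Lemma~\ref{l.even}, $XX^*\in\cT$. Choose an
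irreducible representation $\rho$ of the C*-algebra $\cT/\cJ$ with
$\|\rho((XX^*)^\circ)\|=d^2$. Let $e_1,\dots,e_m$ be as in
Lemma~\ref{l.cover}. These functions are real, and $\Gamma(e_j)\in\cJ$
by Lemma~\ref{l.J}. By Lemma~\ref{l.comm} the elements $T(e_j)^\circ$
are central in $\cT/\cJ$, so $\rho$ maps them to scalars $\lambda_j$. By
(\ref{f.T}), the map $c\mapsto T(c)^\circ$ is multiplicative on $\cB$.
Therefore $\prod_j(1-\lambda_j)=0$. Fix $j$ with $\lambda_j=1$. Then
\[
\|M(e_j)X\|^2\ge\|T(e_j)XX^*T(e_j)\|\ge\|\rho((XX^*)^\circ)\|=d^2 .
\]

The functions $\eta_N=\kappa(N-\eps|\omega|)$ are even and continuous,
they vanish near $\pm1$, and $\|\eta_N\|_*\le2\eps$. As $N\to\iy$,
$M(\eta_N)$ tends strongly to $I$. Hence
$\|M(\eta_Ne_j)X\|\ge d-\eps$ for some $N$. The function
$p=\eta_N\chi e_j$ is continuous, and $p+\tilde p=\eta_Ne_j$. Finally,
(b) gives $\|p\|_*\le\|\eta_N\|_*+\|\chi e_j\|_*\le4\eps$.
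\end{proof}

\begin{theorem}\label{t.qc}
For every $A\in\cT^+$,
\[
\dist(A,\cT)=\frac12\max\big\{\|T(q)A-AT(q)\|_e:\ q\in QC,\
\|q\|_\iy\le1\big\},
\]
and the maximum is attained at a real odd function. In particular,
$A\in\cT$ if and only if $T(q)A-AT(q)$ is compact for all $q\in QC$.
\end{theorem}
\begin{proof}
By Lemma~\ref{l.comm} with $\cI=\cK$, the operators $T(q)$ commute with
$\cT$ modulo $\cK$. Hence $\|T(q)A-AT(q)\|_e\le2\dist(A,\cT)$ for all
$q$ in question.

By Theorem~\ref{t.split} we can write $A=Y+X$ with $Y\in\cT$ and
$X\in\cH$, and then $d=\dist(A,\cT)$ equals $\dist(X,\cJ)$. If $q\in QC$
is odd, Lemma~\ref{l.comm} shows that $T(q)A-AT(q)-2T(q)X$ is compact.
The operator $M(q)X-T(q)X=J\Gamma(q)X$ is compact too. Thus
\begin{equation}\label{f.ess}
\|T(q)A-AT(q)\|_e=2\|T(q)X\|_e=2\|M(q)X\|_e .
\end{equation}
It remains to find a real odd $q\in QC$ with $|q|\le1$ and
$\|M(q)X\|_e\ge d$.

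For $n\ge1$, let $p_n$ be the function provided by Lemma~\ref{l.bump}
for $\eps=2^{-n}$. Put
\[
v=\min\Big\{1,\sum_{n=1}^\iy p_n\Big\},\qquad q=v-\tilde v .
\]
By (b), $\osc_z(v)\le\sum_n\osc_z(p_n)$. The $n$th term is at most
$4\cdot2^{-n}$, and it tends to zero as $|z|\to1$ because $p_n$ is
continuous. So the sum tends to zero, and $v,\tilde v\in QC$ by (a).
Since $v$ vanishes on the lower semicircle, $q$ is a real odd function
in $QC$ with
\[
p_n+\tilde p_n\le v+\tilde v=|q|\le1\qquad\text{for all }n .
\]
Let $\Pi_n$ be multiplication by the characteristic function of
$\{p_n+\tilde p_n>0\}$. The measures of these sets tend to zero, so
$\Pi_n\to0$ strongly. For every compact $K:H^2\to L^2$ we therefore have
$\|\Pi_nK\|\to0$, and
\[
\|M(q)X-K\|\ge\limsup_{n\to\iy}\|\Pi_nM(q)X\|
\ge\limsup_{n\to\iy}\|M(p_n+\tilde p_n)X\|\ge d .\qedhere
\]
\end{proof}

Thus the operators outside $\cT$ which commute with all $T(q)$,
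$q\in QC$, modulo $\cK$, and whose existence was proved by Xia
\cite{Xia}, all lie outside the Hankel algebra.

\section{Further criteria and some special classes of symbols}

We now return to a single Hankel operator. For odd $q\in QC$, formula
(\ref{f.H}) shows that $T(q)\Gamma(f)+\Gamma(qf)$ is compact. Hence
Theorem~\ref{t.qc} and (\ref{f.ess}) give
\begin{equation}\label{f.odd}
\dist(\Gamma(f),\cT)=\max\big\{\|\Gamma(qf)\|_e:\ q\in QC\text{ odd},\
\|q\|_\iy\le1\big\}.
\end{equation}
This leads to a test which is easy to apply. In it, the condition
$|\Im w(z)|\to\pi/2$ means that the hyperbolic distance from $z$ to the
diameter $(-1,1)$ tends to infinity.

\begin{theorem}\label{t.kernel}
For $f\in L^\iy$ the following statements are equivalent:
\begin{itemize}
\item[(i)] $\Gamma(f)\in\cT$;
\item[(ii)] $\|\Gamma(f)k_z\|\to0$ as $|\Im w(z)|\to\pi/2$;
\item[(iii)] $qf\in H^\iy+C$ for every odd $q\in QC$.
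\end{itemize}
\end{theorem}
\begin{proof}
Since $\Gamma(a)k_z=PJ((a-a(z))k_z)$, we obtain from (\ref{f.mod}) that
\begin{equation}\label{f.kz}
\|\Gamma(ah)k_z\|\le\|h\|_\iy\osc_z(a),\qquad a\in L^\iy,\ h\in H^\iy .
\end{equation}
We have $\osc_z(\chi)^2=\chi(z)(1-\chi(z))$, and
$\chi(z)=\frac12-\frac1\pi\Im w(z)$ by (\ref{f.w}). So (ii) holds for
$f\in H^\iy+\chi H^\iy$, and by approximation for $f\in\cB$. By
Theorem~\ref{t.main}, (i) implies (ii).

Assume (ii), and let $q\in QC$ be odd. Then
\[
\|\Gamma(qf)k_z\|\le|q(z)|\,\|\Gamma(f)k_z\|+\|f\|_\iy\osc_z(q).
\]
Given $\eps>0$, choose $\beta<\pi/2$ such that $\|\Gamma(f)k_z\|\le\eps$
for $|\Im w(z)|\ge\beta$. For the remaining $z$, the hyperbolic distance
between $z$ and $\bar z$ is bounded, so that
$\mu_{\bar z}\le c_\beta\mu_z$. As $q(\bar z)=-q(z)$, for these $z$ we
have
\[
2|q(z)|\le\int|q-q(z)|\,d\mu_{\bar z}\le c_\beta\osc_z(q).
\]
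It follows that
$\limsup_{|z|\to1}\|\Gamma(qf)k_z\|\le\eps\|q\|_\iy$, and hence the
limit is zero. Now $Q(ak_z)=(Qa-(Qa)(z))k_z$, so
$\|\Gamma(a)k_z\|=\osc_z(Qa)$ for all $a\in L^\iy$. Thus
$Q(qf)\in VMO$, which is equivalent to the compactness of $\Gamma(qf)$
\cite[Ch.~1]{Pe}. This proves (iii). Finally, (iii) implies (i) by
(\ref{f.odd}).
\end{proof}

For piecewise continuous symbols we get a quantitative form of the
obstruction found by Power \cite{Po77}.

\begin{corollary}
If $f$ is piecewise continuous, then
\[
\dist(\Gamma(f),\cT)=\frac12\max_{t\ne\pm1}|f(t+0)-f(t-0)| .
\]
\end{corollary}
\begin{proof}
The distance from a piecewise continuous function to $H^\iy+C$ is half
the modulus of its largest jump \cite[Ch.~1]{Pe}. For $t\ne\pm1$, apply
(\ref{f.odd}) with a continuous odd $q$ such that $|q|\le1$ and
$q(t)=1$. This gives the inequality $\ge$. Next, $C\subset\cB$ by
Theorem~\ref{t.main}, because $\cK\subset\cT$. Choose $u\in C$ such that
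$f-\chi u$ has no jumps at $\pm1$. Then
$\dist(f,\cB)\le\dist(f-\chi u,H^\iy+C)$, which gives $\le$.
\end{proof}

For conjugates of inner functions the answer is geometric.

\begin{corollary}\label{c.inner}
Let $\theta$ be an inner function with zeros $z_n$, repeated according
to multiplicity, and write $w(z_n)=x_n+iy_n$. Then
$\Gamma(\bar\theta)\in\cT$ if and only if $\theta$ is a Blaschke product
and
\begin{equation}\label{f.zeros}
\sup_n|y_n|<\frac\pi2,\qquad
\sup_{x\in\R}\#\{n:\ x\le x_n\le x+1\}<\iy .
\end{equation}
In all other cases $\dist(\Gamma(\bar\theta),\cT)=1$.
\end{corollary}
\begin{proof}
We have $\|\Gamma(\bar\theta)k_z\|^2=1-|\theta(z)|^2$. Suppose that
$\Gamma(\bar\theta)\in\cT$. By Theorem~\ref{t.kernel} there is a
$\beta<\pi/2$ such that $|\theta|\ge1/2$ wherever $|\Im w|\ge\beta$. In
particular, $|y_n|<\beta$. Real translations are automorphisms of the
strip. Hence the set $\{x\le\Re w\le x+1,\ |\Im w|\le\beta\}$ lies in a
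pseudohyperbolic disc with centre $w^{-1}(x+i\beta)$ and with a radius
$\varrho<1$ independent of $x$. If this set contains $N$ zeros, then
$1/2\le\varrho^N$ by the Schwarz lemma. This proves (\ref{f.zeros}). If
$S$ is the singular factor of $\theta$, then the nonnegative harmonic
function $-\log|S|$ is at most $\log2$ where $|\Im w|\ge\beta$. By
Harnack's inequality it is bounded in all of $\D$, so $S$ is constant.

Conversely, let $\theta$ be a Blaschke product satisfying
(\ref{f.zeros}), let $|y_n|\le\beta<\pi/2$, and write $w(z)=x+iy$.
Computing the pseudohyperbolic distance in the half-plane variable
$e^w$, we get
\[
1-|\theta(z)|^2\le
\sum_n\Big(1-\Big|\frac{z-z_n}{1-\bar z_nz}\Big|^2\Big)
=\sum_n\frac{2\cos y\,\cos y_n}{\cosh(x-x_n)+\cos(y+y_n)} .
\]
The denominators are at least $(1-\sin\beta)\cosh(x-x_n)$. By
(\ref{f.zeros}) the sum is at most a constant multiple of $\cos y$, and
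Theorem~\ref{t.kernel} applies.

Finally, if $\dist(\bar\theta,\cB)<1$, then $\|1-\theta g\|_\iy<1$ for
some $g\in\cB$. In this case $\theta$ is invertible in $\cB$, that is,
$\bar\theta\in\cB$. The last assertion now follows from (\ref{f.main}).
\end{proof}

Suppose that $\theta$ is continuous on $\T\setminus\{\pm1\}$. Then
$(t-\bar t)\bar\theta\in C$, and (\ref{f.H}) shows that
$\Gamma(\bar\theta)$ commutes with the shift modulo $\cK$. So Corollary
\ref{c.inner} tells exactly which of these functions provide examples
for the question of Barr\'{\i}a and Halmos mentioned in the
introduction.

Our last result shows how far apart the two algebras are.

\begin{corollary}
The Hankel algebra is not generated, as a C*-algebra, by $\cT$ and
countably many further operators.
\end{corollary}
\begin{proof}
Countably many elements of $\cT^+$, together with their adjoints, lie in
$\cT[F]$ for some countable set $F$. Let $t\in\T$ be a Lebesgue point of
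$\chi$ and of all functions in $F$. It is then a Lebesgue point of every
finite product $a$ of these functions, so $\osc_{rt}(a)\to0$ as $r\to1$.
By (\ref{f.kz}), $\|\Gamma(f)k_{rt}\|\to0$ for all $f\in\cB[F]$. For
$\theta(z)=\exp\frac{z+t}{z-t}$, however,
$\|\Gamma(\bar\theta)k_{rt}\|\to1$. By Theorem~\ref{t.family},
$\Gamma(\bar\theta)\notin\cT[F]$.
\end{proof}

\end{document}
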